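\documentclass{amsart}

\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\D}{\mathscr{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\three}{\mathbf{3}}
\newcommand{\spn}{\mathord{\ulcorner}}
\newcommand{\cospn}{\mathord{\lrcorner}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ot}{\leftarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\setenumerate[1]{label=(\roman*),leftmargin=*}

\title{Mayer-Vietoris sequences by naturality}
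\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Groth, Ponto, and Shulman that cocartesian squares in a cofiber-stable derivator give rise to Mayer-Vietoris sequences.
  The sequence is obtained as the pushout of three fiber squares, and naturality determines its first map, including the sign.
  As a by-product, the same argument proves that the derivator is additive.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Mayer-Vietoris sequences appear in every framework for stable homotopy theory.
In a triangulated category they serve as the definition of a homotopy pushout.
In stable model categories, stable $(\infty,1)$-categories, and stable derivators~\cite{grothendieck,heller,franke,groth}, pushouts have a universal property of their own, and the existence of these sequences is a theorem.
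For model categories it is~\cite[Lemma~5.7]{may}, and for derivators it is the main result of Groth, Ponto, and Shulman~\cite[Theorem~6.1]{gps}.

The purpose of this paper is to give a simpler proof of the latter result.
It says that in a cofiber-stable derivator, every cocartesian square as on the left yields one as on the right,
\[
  \vcenter{\xymatrix{x\ar[r]^f\ar[d]_g & y\ar[d]^j\\ z\ar[r]_k & w}}
  \qquad\qquad
  \vcenter{\xymatrix@C=3pc{x\ar[r]^-{(f,-g)}\ar[d] & y\oplus z\ar[d]^{[j,k]}\\ 0\ar[r] & w,}}
\]
and therefore a distinguished triangle $x\to y\oplus z\to w\to\Sigma x$.
The derivator is not assumed to be strong, so the map $(f,-g)$ cannot just be written down and then lifted to a coherent morphism.

Most of the work in~\cite{gps} goes into recognizing this map.
The proof there builds a diagram with twenty-four vertices containing a map $\Sigma x\to\Sigma y\oplus\Sigma z$.
It identifies the components of this map by enlarging the diagram and extracting a zigzag of four cubes, obtains the sign by transposing a suspension square, and finally rotates the triangle.
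It also relies on additivity, which is established separately by concatenating loops, following~\cite[\S4.1]{groth}.

There is also a folklore argument, which pastes two cocartesian squares:
\[
  \xymatrix@C=3pc{x\ar[r]^-{(1,-1)}\ar[d] & x\oplus x\ar[r]^{f\oplus g}\ar[d] & y\oplus z\ar[d]\\ 0\ar[r] & x\ar[r] & w.}
\]
See~\cite{nlab} for a dual version, and compare the construction of finite colimits from cofibers of differences in~\cite[\S1.1.3]{lurie}.
This argument also needs additivity in advance.
One must then construct both squares, prove that they are cocartesian, and, in a derivator, join them into one coherent diagram.

The point of our proof is that no map has to be computed from a coherent diagram, and additivity does not have to be known.
We construct a single bicartesian square, naturally in the span $z\ot x\to y$, whose initial vertex visibly depends only on $x$.
By naturality its top edge is $(f\sqcup g)\circ d$ for one universal map $d$ into $x\sqcup x$.
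Taking $(f,g)$ to be $(1,0)$, $(0,1)$, and $(1,1)$ shows that both components of $d$ are invertible and that the fold map kills $d$.
These three facts force the underlying category to be additive, and they force $d$ to be $(1,-1)$ up to an isomorphism of its domain.

Three ideas are borrowed.
The morphism of spans with which we begin is taken from the proof in~\cite{gps}, which forms its cofiber sequence where we form its fiber.
The comparison with the fold map of $x$ is suggested by the folklore argument.
The passage from a natural comultiplication to an addition is the argument of Eckmann and Hilton~\cite{eh}.
We use no result of~\cite{gps}, and the proof draws on the theory of derivators only through the axioms and two general properties of Kan extensions (Theorem~\ref{thm:kan}).

In \S\ref{sec:derivators} and \S\ref{sec:pointed} we fix notation and review standard material.
The new argument is contained in \S\ref{sec:mv}.
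For completeness, Appendix~\ref{sec:eh} recalls the Eckmann--Hilton argument.

\section{Review of derivators}
\label{sec:derivators}

In this section we collect what we need about arbitrary derivators.
We write $\one$, $\two$, and $\three$ for the linearly ordered sets $\{0\}$, $\{0,1\}$, and $\{0,1,2\}$, and we identify an object $a\in A$ with a functor $\one\to A$.

\begin{defn}
  A \textbf{derivator} is a 2-functor $\D\colon\mathcal{C}at\op\to\mathcal{C}AT$, written $u\mapsto u^*$ on functors, such that:
  \begin{itemize}[leftmargin=4em]
  \item[(Der1)] $\D$ turns coproducts, including the empty one, into products.
  \item[(Der2)] A morphism $\phi$ of $\D(A)$ is invertible if $\phi_a=a^*\phi$ is invertible for all $a\in A$.
  \item[(Der3)] For $u\colon A\to B$ there are adjunctions $u_!\dashv u^*\dashv u_*$.
  \item[(Der4)] For $X\in\D(A)$ and $b\in B$, the canonical maps $\colim_{(u/b)}X\to(u_!X)_b$ and $(u_*X)_b\to\lim_{(b/u)}X$ are invertible. Here $\colim$ and $\lim$ are the adjoints of (Der3) for functors to $\one$.
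  \end{itemize}
\end{defn}

An object of $\D(A)$ is called a \textbf{coherent diagram}, and it has an underlying ordinary diagram $A\to\D(\one)$.
As usual, it has the \textbf{form} of a displayed diagram if its underlying diagram is isomorphic to the one displayed.

\begin{thm}[{\cite[Prop.~1.20, Theorem~1.25, and Prop.~2.5]{groth}}]\label{thm:kan}
  Let $\D$ be a derivator.
  \begin{enumerate}
  \item If $u$ is fully faithful, the unit $1\to u^*u_!$ and the counit $u^*u_*\to1$ are invertible.
  \item For any small category $A$, the formula $\D^A(B)=\D(A\times B)$ defines a derivator. Its Kan extensions are computed pointwise: the canonical maps comparing them with those of $\D$ under evaluation at $a\in A$, which are natural in $a$, are invertible.
  \end{enumerate}
\end{thm}

Suppose $u$ is the inclusion of a \textbf{cosieve}, i.e.\ an upward closed subset of a poset.
At the objects outside it, the comma categories $(u/b)$ are empty, so $u_!$ extends a diagram by initial objects.
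By (Der2), every diagram which is initial at those objects arises in this way.
Dually, for a \textbf{sieve} (a downward closed subset), $u_*$ extends by terminal objects.

Let $\Box=\two\times\two$, with $(0,1)$ drawn at the upper right.
Let $i_{\spn}\colon\spn\to\Box$ and $i_{\cospn}\colon\cospn\to\Box$ be the inclusions omitting $(1,1)$ and $(0,0)$, respectively.
A coherent square
\begin{equation}\label{eq:square}
  \vcenter{\xymatrix{x\ar[r]^f\ar[d]_g & y\ar[d]^j\\ z\ar[r]_k & w}}
\end{equation}
is \textbf{cocartesian} if it is in the essential image of $(i_{\spn})_!$, \textbf{cartesian} if it is in that of $(i_{\cospn})_*$, and \textbf{bicartesian} if it is both.

We name the objects of $\spn$ by $a=(0,0)$, $b=(0,1)$, and $c=(1,0)$, and write $\pi\colon\spn\to\one$ for the projection.
A \textbf{span} is an object $X\in\D(\spn)$, and we label its underlying diagram as in~\eqref{eq:square}, so that $X_a=x$, $X_b=y$, and $X_c=z$.
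By (Der4), in the cocartesian square $(i_{\spn})_!X$ the object $w$ is the \textbf{pushout} $\pi_!X$, and $j$ and $k$ are the components at $b$ and $c$ of the unit $X\to\pi^*\pi_!X$.

The following facts are well known, but we include the short proofs.

\begin{lem}\label{lem:basic}
  Let $\D$ be a derivator.
  \begin{enumerate}
  \item A square in $\D^A$ is (co)cartesian if and only if its value at each object of $A$ is.\label{it:pointwise}
  \item The functor $(\pi\times1)_!\colon\D^{\spn}(\Box)\to\D(\Box)$ preserves cocartesian squares.\label{it:colim}
  \item If~\eqref{eq:square} is cocartesian and $x$ is initial, then $j$ and $k$ exhibit $w$ as $y\sqcup z$.\label{it:coprod}
  \item If~\eqref{eq:square} is cocartesian and $f$ is invertible, then so is $k$. If it is cartesian and $k$ is invertible, then so is $f$. The same holds for $g$ and $j$ in place of $f$ and $k$.\label{it:iso}
  \end{enumerate}
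\end{lem}
\begin{proof}
  A square is cocartesian exactly when the counit of $(i_{\spn})_!\dashv(i_{\spn})^*$ is invertible at it, and dually. So~\ref{it:pointwise} follows from (Der2) and Theorem~\ref{thm:kan}.
  For~\ref{it:colim}, the functors $(\pi\times1)_!(1\times i_{\spn})_!$ and $(i_{\spn})_!(\pi\times1)_!$ are both left adjoint to $(\pi\times i_{\spn})^*$.

  In~\ref{it:coprod}, the span $X$ is left Kan extended from the discrete cosieve $\{b,c\}$. By (Der1), $\Hom(w,t)\cong\Hom(X,\pi^*t)\cong\Hom(y,t)\times\Hom(z,t)$, and this bijection is composition with $j$ and $k$.

  For~\ref{it:iso}, let $s\colon\two\to\spn$ pick out $a\to c$. It has a right adjoint $r$, so $r^*\dashv s^*$.
  The counit $r^*s^*X\to X$ has components $1_x$, $f$, and $1_z$, and so is invertible.
  Similarly, evaluation at the terminal object of $\two$ is left adjoint to the constant diagram functor.
  Thus $\Hom(w,t)\cong\Hom(X,\pi^*t)\cong\Hom(s^*X,s^*\pi^*t)\cong\Hom(z,t)$, and this bijection is composition with $k$.
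  The other claims follow by duality and symmetry.
\end{proof}

\section{Pointed and cofiber-stable derivators}
\label{sec:pointed}

In this section we recall the terms which occur in the theorem.

\begin{defn}
  A derivator $\D$ is \textbf{pointed} if $\D(\one)$ has a zero object.
  It is \textbf{cofiber-stable} if, in addition, a coherent square whose lower left vertex is zero is cartesian if and only if it is cocartesian.
\end{defn}

If $\D$ is pointed, then so is each $\D^A$.
In a pointed derivator, the \textbf{fiber square} of a coherent morphism is given by the functor
\[ \D(\two)\longrightarrow\D(\cospn)\xrightarrow{(i_{\cospn})_*}\D(\Box), \]
whose first step is extension by zero from the cosieve $(0,1)\to(1,1)$.
The result is a cartesian square with the given morphism as its right edge and zero at its lower left vertex.
We write $\Omega x$ for the upper left vertex of the fiber square of $0\to x$.

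Similarly, extending a coherent morphism $h\colon p\to q$ by zeros and then left Kan extending gives its \textbf{cofiber sequence}, a diagram of shape $\two\times\three$ and of the form
\[ \xymatrix@-.5pc{p\ar[r]^h\ar[d] & q\ar[r]\ar[d] & 0\ar[d]\\ 0\ar[r] & r\ar[r] & \Sigma p} \]
in which all squares are cocartesian (see~\cite[\S4.2]{groth}).
A \textbf{distinguished triangle} is a diagram in $\D(\one)$ isomorphic to some $p\to q\to r\to\Sigma p$ obtained in this way.
A cocartesian square with zero at the lower left is determined up to isomorphism by its coherent top edge, so it is the left half of a cofiber sequence.
Its top and right edges therefore begin a distinguished triangle.

In a category with a zero object and binary coproducts, we write $p_1=[1,0]$ and $p_2=[0,1]$ for the projections of a coproduct, and $\nabla=[1,1]$ for the fold map.

\section{Mayer-Vietoris sequences}
\label{sec:mv}

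Throughout this section $\D$ is a cofiber-stable derivator.
We first construct the desired square with an unidentified, but universal, top edge.

\begin{lem}\label{lem:universal}
  There are an endofunctor $E$ of $\D(\one)$ and a natural transformation $d_x\colon Ex\to x\sqcup x$ such that every cocartesian square~\eqref{eq:square} gives rise to a bicartesian square of the form
  \begin{equation}\label{eq:universal}
    \vcenter{\xymatrix@C=4pc{Ex\ar[r]^-{(f\sqcup g)d_x}\ar[d] & y\sqcup z\ar[d]^{[j,k]}\\ 0\ar[r] & w.}}
  \end{equation}
\end{lem}
\begin{proof}
  Let $X$ be a span.
  Restrict it along the projection $\spn\times\two\to\spn$, delete the least vertex $(a,0)$, and extend by zero from the remaining cosieve.
  This gives, functorially in $X$, a coherent morphism $(z\ot0\to y)\to X$ in $\D^{\spn}$ whose components at $b$ and $c$ are identities.
  Its fiber square in $\D^{\spn}$ has the form
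  \begin{equation}\label{eq:spans}
    \vcenter{\xymatrix{(0\ot\Omega x\to0)\ar[r]\ar[d] & (z\ot0\to y)\ar[d]\\ (0\ot0\to0)\ar[r] & (z\ot x\to y).}}
  \end{equation}
  Indeed, by Theorem~\ref{thm:kan} its values at $a$, $b$, and $c$ are the fiber squares of $0\to x$, $1_y$, and $1_z$, and the fiber of an identity is zero by Lemma~\ref{lem:basic}\ref{it:iso}.

  These three squares are cocartesian by cofiber-stability.
  By Lemma~\ref{lem:basic}\ref{it:pointwise}--\ref{it:coprod}, applying $(\pi\times1)_!$ to~\eqref{eq:spans} therefore gives a cocartesian square
  \begin{equation}\label{eq:F}
    \vcenter{\xymatrix{FX\ar[r]^-{m_X}\ar[d] & y\sqcup z\ar[d]^{[j,k]}\\ 0\ar[r] & w,}}
  \end{equation}
  where $FX$ is the pushout of the upper left span.
  By cofiber-stability again, it is bicartesian.
  Naturality of the unit $1\to\pi^*\pi_!$ shows that the right edge is $[j,k]$, and that a map of spans $\phi$ acts on the upper right vertex by $\phi_b\sqcup\phi_c$.
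  So $F$ is a functor and $m_X\colon FX\to X_b\sqcup X_c$ is a natural transformation.

  If $\phi_a$ is invertible, then so is $F\phi$.
  For in that case $\phi$ induces an isomorphism on the coherent morphism $0\to x$ by (Der2), hence on $\Omega x$, and hence on the span $0\ot\Omega x\to0$ by (Der2) again.

  Now put $Ex=F(\pi^*x)$ and $d_x=m_{\pi^*x}$.
  As $a$ is initial in $\spn$, there is a map of spans $\varepsilon\colon\pi^*x\to X$ with components $1_x$, $f$, and $g$.
  Then $F\varepsilon\colon Ex\to FX$ is invertible, and $m_X\circ F\varepsilon=(f\sqcup g)d_x$ by naturality.
  Thus~\eqref{eq:F} has the form~\eqref{eq:universal}.
\end{proof}

We learn all we need about $d$ by applying this lemma to three trivial spans.

\begin{lem}\label{lem:three}
  The maps $p_1d_x$ and $p_2d_x$ are invertible, and $\nabla d_x=0$.
\end{lem}
\begin{proof}
  Consider the span $0\ot x\xrightarrow{1}x$, obtained by extending a constant diagram by zero from the sieve $\{a,b\}$.
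  By Lemma~\ref{lem:basic}\ref{it:iso} its pushout is zero.
  So the cartesian square~\eqref{eq:universal} has an invertible bottom edge, and hence an invertible top edge.
  That edge is $p_1d_x\colon Ex\to x\sqcup0\cong x$.
  The span $x\xleftarrow{1}x\to0$ does the same for $p_2d_x$.

  For the constant span $\pi^*x$ we have $j=k$, and this map is invertible by Lemma~\ref{lem:basic}\ref{it:iso}.
  Commutativity of~\eqref{eq:universal} says $j\nabla d_x=0$, so $\nabla d_x=0$.
\end{proof}

We may thus define natural transformations
\[ \delta=d\circ(p_1d)^{-1}\colon x\to x\sqcup x \qquad\text{and}\qquad \nu=p_2\delta\colon x\to x. \]
They satisfy $p_1\delta=1$ and $\nabla\delta=0$, and $\nu$ is invertible.

\begin{cor}\label{cor:additive}
  The category $\D(\one)$ is additive, and $\delta=(1,-1)$.
\end{cor}
\begin{proof}
  The natural map $\mu=(1\sqcup\nu^{-1})\delta$ satisfies $p_1\mu=p_2\mu=1$.
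  By the Eckmann--Hilton argument (Lemma~\ref{lem:eh}), $\D(\one)$ has biproducts, with addition of morphisms given by $u+v=[u,v]\mu$.
  Now
  \[ 1+\nu=[1,\nu](1\sqcup\nu^{-1})\delta=\nabla\delta=0. \]
  So every morphism $u$ has a negative $u\nu$, and $\delta=(1,\nu)=(1,-1)$.
\end{proof}

The theorem now follows.

\begin{thm}[Groth--Ponto--Shulman]\label{thm:mv}
  Let $\D$ be a cofiber-stable derivator.
  For every cocartesian square~\eqref{eq:square} in $\D$, there is a cocartesian square of the form
  \[ \xymatrix@C=3pc{x\ar[r]^-{(f,-g)}\ar[d] & y\oplus z\ar[d]^{[j,k]}\\ 0\ar[r] & w,} \]
  and consequently a distinguished triangle
  \[ x\xrightarrow{\ (f,-g)\ }y\oplus z\xrightarrow{\ [j,k]\ }w\longrightarrow\Sigma x. \]
\end{thm}
\begin{proof}
  In~\eqref{eq:universal}, identify $Ex$ with $x$ by the isomorphism $p_1d_x$.
  The top edge becomes $(f\sqcup g)\delta$, which is $(f,-g)$ by Corollary~\ref{cor:additive}.
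  The triangle is obtained from this square as in \S\ref{sec:pointed}.
\end{proof}

\begin{rmk}
  In~\cite{gps}, the symbol $-1$ is introduced as the inversion of the cogroup structure on a suspension.
  It agrees with ours.
  In an additive category the counit laws force any comultiplication to be the diagonal, so the inversion of any cogroup is the negative of the identity.
\end{rmk}

\begin{rmk}
  The square in Theorem~\ref{thm:mv} and the identifications of its vertices are functorial in the given cocartesian square.
  No morphism of $\D(\one)$ was ever lifted to a coherent one, so $\D$ need not be strong.
  Nor did we use that cofiber-stable derivators are stable, which~\cite[Theorem~7.1]{gps} deduces from this theorem.
\end{rmk}

\appendix
\section{The Eckmann--Hilton argument}
\label{sec:eh}

We recall the piece of ordinary category theory used in Corollary~\ref{cor:additive}; it goes back to~\cite{eh}.

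\begin{lem}\label{lem:eh}
  Let $\cC$ be a category with a zero object and binary coproducts, and let $\mu\colon x\to x\sqcup x$ be a natural transformation with $p_1\mu=p_2\mu=1$.
  Then $u+v=[u,v]\mu$ enriches $\cC$ over commutative monoids, and $p_1$ and $p_2$ exhibit each $y\sqcup z$ as a product.
\end{lem}
\begin{proof}
  We have $h(u+v)=hu+hv$ by definition, and $(u+v)h=uh+vh$ by naturality of $\mu$.
  Also $u+0=up_1\mu=u$, and likewise $0+u=u$.
  By composing with the coproduct inclusions $i_1$ and $i_2$, we deduce
  \[ i_1p_1+i_2p_2=1 \qquad\text{and}\qquad [s,t]+[u,v]=[s+u,\,t+v]. \]
  By the first equation, $i_1u+i_2v$ is the only map into $y\sqcup z$ with components $u$ and $v$.
  Composing the second with $\mu$ gives $(s+t)+(u+v)=(s+u)+(t+v)$.
  The case $s=v=0$ is commutativity, and the case $u=0$ is associativity.
\end{proof}

\end{document}
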